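\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{OB}{Observation}
\newtheorem{claim}{Claim}
\newtheorem*{DEF}{Definition}

\newcommand{\zX}{\mathcal X}

\begin{document}
\title{A short proof of the grid theorem for weak immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wollan's theorem that every graph of large tree-cut width admits a weak immersion of a large wall. The proof rests on one elementary lemma: if a 3-edge-connected graph excludes a subcubic graph as an immersion, then each class of highly edge-connected vertices is small and has few edges leaving it. The bound on the tree-cut width also improves, from $4r^{10}w(r)$ to $6r^4w(r)$, where $w(r)$ is the tree-width that forces a subdivision of the $r$-wall.
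\end{abstract}

\section{Introduction}

All graphs here are finite, non-empty and loopless, and parallel edges are allowed. We study the following containment relation.

\begin{DEF}
A \emph{weak immersion}, or simply an \emph{immersion}, of $H$ in $G$ consists of an injection $\pi: V(H) \rightarrow V(G)$ together with pairwise edge-disjoint paths of $G$, one joining $\pi(x)$ to $\pi(y)$ for each edge $xy$ of $H$.
\end{DEF}

Robertson and Seymour \cite{RS5} proved that there is a function $w$ such that tree-width at least $w(r)$ forces a subdivision of the $r$-wall. Wollan \cite{W} introduced tree-cut width as the counterpart of tree-width for immersions. His main result \cite[Theorem 17]{W} is that tree-cut width at least $4r^{10}w(r)$ forces an immersion of the $r$-wall. We give a simpler proof, which shows that $6r^4w(r)$ suffices.

The proof in \cite{W} uses a structure theorem for excluded clique immersions, together with the behaviour of torsos under edge sums, to reduce to a graph with few vertices of large degree. These vertices are deleted. A packing and covering argument in a tree decomposition bounds the number of edges leaving each remaining component, and a pigeonhole argument over triples bounds the number of components with three or more such edges. The components are then decomposed separately and reassembled.

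We replace the structure theorem and both counting arguments by Lemma \ref{lem:class}. It says that in a 3-edge-connected graph excluding an $n$-vertex subcubic graph, every class of pairwise $3n$-edge-connected vertices has fewer than $n$ vertices and fewer than $6n^2$ edges leaving it. The lemma holds for all classes at once, so the whole graph falls into small connected pieces with small boundaries. Placing these pieces at the leaves of a tree decomposition gives the desired tree-cut decomposition. Cuts with at most two edges are handled by induction.

The closest precursors of Lemma \ref{lem:class} are due to Marx and Wollan \cite[Lemma 11]{MW} and to Dvo\v{r}\'ak and Klimo\v{s}ov\'a \cite{DK}. They bound the number of neighbours of a vertex in a $k$-edge-connected graph that excludes a graph of maximum degree $k$. Marx and Wollan pack edge-disjoint spiders with feet in a set of vertices of large degree, and use small cuts to limit how many spiders share a body. Our lemma follows a similar plan for $k=3$. Where they use the structure theorem and a theorem on tangles, we need only spanning trees. Separating a graph into its edge-connectivity classes also underlies the short proof of the clique structure theorem by DeVos, McDonald, Mohar and Scheide \cite{DMMS}. Our remaining steps are adaptations of known arguments; we credit them where they occur and prove them in full. Grid theorems with other width measures have since been found for strong immersions \cite{DJKW} and for digraphs \cite{BHOP}.

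We end the introduction with notation and the standard facts we need (see \cite{D}). A graph is \emph{subcubic} if all its degrees are at most three. For $X \subseteq V(G)$, the \emph{cut} $\delta(X)$ consists of the edges between $X$ and $V(G)\setminus X$, and it \emph{separates} each vertex of $X$ from each vertex outside $X$. The graph $G$ is \emph{3-edge-connected} if $|\delta(X)| \ge 3$ whenever $\emptyset \neq X \subsetneq V(G)$; this includes the one-vertex graph. Menger's theorem says that if no cut with fewer than $k$ edges separates two vertices, then they are joined by $k$ edge-disjoint paths. Tree-width does not increase under taking minors. Finally, in a tree decomposition, the nodes whose bags meet a given connected subgraph form a subtree.

\section{Immersions and edge-connectivity classes}

We find all our immersions by routing paths through a single vertex. This device is taken from \cite[Observation 1 and Lemma 1]{W}.

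\begin{LE}\label{lem:hub}
Let $H$ be a subcubic graph on $n$ vertices. Let $G$ be a graph, $v \in V(G)$, and $A \subseteq V(G)$ with $|A| = n$. If $|\delta(X)| \ge 3|X \cap A|$ for every $X \subseteq V(G) \setminus \{v\}$, then $G$ admits an immersion of $H$.
\end{LE}

\begin{proof}
Add a vertex $s$ joined by three parallel edges to each vertex of $A$. For every $X \subseteq V(G)\setminus\{v\}$, the number of edges leaving $X \cup \{s\}$ is $|\delta_G(X)| + 3|A \setminus X| \ge 3n$. By Menger's theorem there are $3n$ edge-disjoint paths from $s$ to $v$. Deleting $s$ leaves three paths from each $a \in A$ to $v$, which are trivial if $a = v$.

Identify $V(H)$ with $A$. Give each edge $xy$ of $H$ one of the paths starting at $x$ and one of those starting at $y$, using none of the $3n$ paths twice. The union of these two paths contains a path from $x$ to $y$, and the paths so obtained are edge-disjoint.
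\end{proof}

\begin{DEF}
Let $k \ge 1$ be an integer. Call two vertices of $G$ equivalent if no cut with fewer than $k$ edges separates them. The classes of this equivalence relation are the \emph{$k$-classes} of $G$.
\end{DEF}

The next lemma is the main step of the proof.

\begin{LE}\label{lem:class}
Let $H$ be a subcubic graph on $n$ vertices, and let $G$ be a 3-edge-connected graph with no immersion of $H$. Then every $3n$-class $Z$ of $G$ satisfies $|Z| < n$ and $|\delta(Z)| < 6n^2$.
\end{LE}

\begin{proof}
Fix $v \in Z$. By the definition of a class,
\begin{equation}\label{eq:class}
|\delta(X)| \ge 3n \quad \text{for every } X \subseteq V(G) \setminus \{v\} \text{ that meets } Z.
\end{equation}
So the hypothesis of Lemma \ref{lem:hub} need only be checked for sets $X$ disjoint from $Z$. It holds trivially for these when $A \subseteq Z$, and hence $|Z| < n$.

For $Y \subseteq V(G) \setminus Z$, let $e(Y)$ be the number of edges between $Y$ and $Z$. Call $Y$ \emph{heavy} if $G[Y]$ is connected and $e(Y) \ge 3$. As $G$ is 3-edge-connected, the vertex set of each component of $G - Z$ is heavy. We may therefore choose a partition $Y_1, \dots, Y_m$ of $V(G) \setminus Z$ into heavy sets with $m \ge 0$ as large as possible. Let $F_i$ be a spanning tree of $G[Y_i]$.

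\begin{claim}\label{cl:few}
$m < n$.
\end{claim}

\begin{proof}
For each $i$, choose three edges between $Y_i$ and $Z$. Any three vertices of a tree, distinct or not, can be reached from a common vertex by three edge-disjoint, possibly trivial, paths. Thus some $a_i \in Y_i$ has three edge-disjoint paths to $Z$ that use only $F_i$ and the three chosen edges. Paths with different indices $i$ are edge-disjoint as well. If $m \ge n$, let $A = \{a_1, \dots, a_n\}$. The paths show that $|\delta(X)| \ge 3|X \cap A|$ for every $X$ disjoint from $Z$, and Lemma \ref{lem:hub} gives an immersion of $H$, a contradiction.
\end{proof}

\begin{claim}\label{cl:light}
$e(Y_i) < 6n$ for every $i$.
\end{claim}

\begin{proof}
By the maximality of $m$, for each edge $f$ of $F_i$, some component of $F_i - f$ sends at most two edges to $Z$. Direct $f$ away from one such component. As $F_i$ is a tree, it has a vertex $c$ with no outgoing edge, and then every component of $F_i - c$ sends at most two edges to $Z$. Take one path from $c$ to $Z$ through each component that sends at least one edge to $Z$, and take also every edge from $c$ to $Z$. This gives at least $e(Y_i)/2$ edge-disjoint paths from $c$ to $Z$.

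Since $c \notin Z$, there is a set $X \subseteq V(G) \setminus \{v\}$ with $c \in X$ and $|\delta(X)| < 3n$. By (\ref{eq:class}), $X$ is disjoint from $Z$, so each of our paths uses an edge of $\delta(X)$. Hence $e(Y_i)/2 < 3n$.
\end{proof}

By Claims \ref{cl:few} and \ref{cl:light}, $|\delta(Z)| = e(Y_1) + \dots + e(Y_m) \le 6nm < 6n^2$.
\end{proof}

\section{From tree decompositions to tree-cut decompositions}

We first recall the definition of tree-cut width from \cite{W}.

\begin{DEF}
A \emph{tree-cut decomposition} $(T, \zX)$ of $G$ consists of a tree $T$ and a family $\zX = (X_t : t \in V(T))$ of disjoint, possibly empty, \emph{bags} with union $V(G)$. Each edge $f$ of $T$ divides $V(G)$ into two \emph{sides}, the unions of the bags in the two components of $T - f$. The \emph{order} of $f$ is the number of edges of $G$ between its sides.

The \emph{torso} at a node $t$ is obtained from $G$ as follows: for each edge of $T$ at $t$, identify its side away from $t$ to a single \emph{peripheral} vertex, and discard loops. The \emph{3-center} at $t$ is obtained from the torso by deleting peripheral vertices of degree at most one and suppressing peripheral vertices of degree two, discarding loops, for as long as possible.

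The \emph{width} of $(T, \zX)$ is the least $k$ such that every edge of $T$ has order at most $k$ and every 3-center has at most $k$ vertices. The \emph{tree-cut width} of $G$ is the least width of such a decomposition.
\end{DEF}

Call an edge of $T$ \emph{bold} if it has order at least three. Following Giannopoulou et al.\ \cite{GPRTW}, we count bold edges instead of working with 3-centers. The degree of a peripheral vertex in the torso is the order of the corresponding edge of $T$, and neither deletion nor suppression increases a degree. So only the peripheral vertices of bold edges can survive, which proves the following.

\begin{OB}\label{ob:bold}
If a node $t$ is incident with $b$ bold edges, then the 3-center at $t$ has at most $|X_t| + b$ vertices.
\end{OB}

We now construct the decomposition. The first case of the proof adapts the usual argument for graphs of bounded degree and bounded tree-width (compare \cite{B} and \cite[Lemma 12]{W}). The second is the familiar reduction to 3-edge-connected graphs (compare \cite{DJKW, L}).

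\begin{theorem}\label{thm:decomp}
Let $H$ be a subcubic graph on $n$ vertices and let $w \ge 1$ be an integer. If $G$ has tree-width less than $w$ and admits no immersion of $H$, then $G$ has a tree-cut decomposition $(T, \zX)$ such that
\begin{enumerate}
\item every bag has fewer than $n$ vertices,
\item every node of $T$ is incident with at most three bold edges, and
\item every edge of $T$ has order less than $6n^2w$.
\end{enumerate}
In particular, the tree-cut width of $G$ is less than $6n^2w$.
\end{theorem}

\begin{proof}
The last assertion follows from 1--3 and Observation \ref{ob:bold}, since $n + 2 < 6n^2w$. We find the decomposition by induction on $|V(G)|$.

\medskip
\noindent\emph{Case 1: $G$ is 3-edge-connected.}
A \emph{piece} is the vertex set of a component of $G[Z]$ for some $3n$-class $Z$. The pieces partition $V(G)$. A piece $C \subseteq Z$ satisfies $\delta(C) \subseteq \delta(Z)$, so $|C| < n$ and $|\delta(C)| < 6n^2$ by Lemma \ref{lem:class}.

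Take a tree decomposition of $G$ with tree $T$ and bags $B_t$ of size at most $w$. For each piece $C$, choose a node whose bag meets $C$, and attach to it a new leaf $t_C$ with the same bag. Then replace each node of degree greater than three in turn by a path of copies of itself, each joined to one of its former neighbours. This is still a tree decomposition, and $T$ is now subcubic. Put $X_{t_C} = C$ for each piece $C$, and $X_t = \emptyset$ for all other nodes. Conditions 1 and 2 hold.

For 3, let $st$ be an edge of $T$, and consider an edge of $G$ between its sides. It joins distinct pieces $C$ and $D$ such that $t_C$ and $t_D$ lie in different components of $T - st$. Since $G[C \cup D]$ is connected, the nodes $u$ for which $B_u$ meets $C \cup D$ form a subtree. This subtree contains $t_C$ and $t_D$, and hence $s$. Thus our edge leaves one of the at most $w$ pieces that meet $B_s$, and so $st$ has order less than $6n^2w$.

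\medskip
\noindent\emph{Case 2: $G$ is not 3-edge-connected.}
Partition $V(G)$ into non-empty sets $U_1, U_2$ with as few edges between them as possible; there are at most two. Choose $x_1 \in U_1$ and $x_2 \in U_2$, adjacent if possible. If there are fewer than two edges between $U_1$ and $U_2$, let $G_i = G[U_i]$ for $i = 1, 2$. Otherwise, write the two edges as $x_1x_2$ and $y_1y_2$ with $y_i \in U_i$, and let $G_i$ be $G[U_i]$ with a new edge $x_iy_i$ added if $x_i \neq y_i$. In this second situation $G[U_1]$ and $G[U_2]$ are connected by the minimality of the cut, so the new edge of $G_i$ can be routed through $U_{3-i}$.

Either way, $G$ contains a subdivision of each $G_i$. Hence $G_i$ has tree-width less than $w$ and no immersion of $H$, and by induction it has a decomposition $(T_i, \zX_i)$ satisfying 1--3. Let $t_i$ be the node of $T_i$ whose bag contains $x_i$. Join $T_1$ to $T_2$ by the edge $t_1t_2$, keeping all bags. The new edge has order at most two, so it is not bold.

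It remains to check that every other edge $f$ keeps its order. Say $f \in E(T_1)$. Its side $S$ away from $t_1$ is the same in the old and new decompositions, and $S \subseteq U_1 \setminus \{x_1\}$. Thus $\delta_{G_1}(S)$ and $\delta_G(S)$ coincide, except that if $y_1$ is defined and lies in $S$, then the new edge $y_1x_1$ is replaced by $y_1y_2$. So the order of $f$ is unchanged, and 1--3 hold for $G$.
\end{proof}

\section{Immersing a wall}

For an integer $r \ge 1$, the \emph{$r$-wall} has vertex set $\{1, \dots, r\}^2$. The vertex $(i,j)$ is adjacent to $(i, j+1)$ whenever $j < r$, and to $(i+1, j)$ whenever $i < r$ and $i \equiv j \pmod 2$. It is a subcubic graph on $r^2$ vertices. Wollan's bound is stated in terms of the function in the following theorem, which we have not used so far.

\begin{theorem}[Robertson and Seymour \cite{RS5}]\label{thm:grid}
For every integer $r \ge 1$ there is an integer $w(r) \ge 1$ such that every graph of tree-width at least $w(r)$ contains a subdivision of the $r$-wall.
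\end{theorem}

\begin{theorem}\label{thm:main}
Let $r \ge 1$ be an integer and let $w(r)$ be as in Theorem \ref{thm:grid}. Every graph of tree-cut width at least $6r^4w(r)$ admits a weak immersion of the $r$-wall. So does every graph of tree-cut width at least $4r^{10}w(r)$.
\end{theorem}

\begin{proof}
The $1$-wall is a single vertex, so we may assume that $r \ge 2$. Suppose $G$ admits no immersion of the $r$-wall. Then it contains no subdivision of the $r$-wall, so its tree-width is less than $w(r)$. By Theorem \ref{thm:decomp}, applied with $H$ the $r$-wall and $n = r^2$, the tree-cut width of $G$ is less than $6r^4w(r) \le 4r^{10}w(r)$.
\end{proof}

\end{document}
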